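\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{enua}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ad}{\mathbb{A}^{\otimes d}}
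\newcommand{\Fd}{\mathbb{F}^{\otimes d}}
\newcommand{\QW}{\mathbb{A}\wr\mathcal{H}(d)}
\newcommand{\HH}{\widetilde{\mathcal{H}}^{(1)}}
\newcommand{\WW}{\widetilde{\mathcal{W}}^{J}}
\newcommand{\mG}{\widetilde{G}}
\newcommand{\mN}{\widetilde{N}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\wh}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Quantum wreath products and metaplectic double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buciumas and Lai that the genuine pro-$p$
Iwahori--Hecke algebra of Savin's $n$-fold cover of $\GL_d(F)$ is a quantum wreath product of
skew polynomial type. We work directly with double cosets, and assume neither a presentation of
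the Hecke algebra nor a basis theorem for the quantum wreath product. Both come out of the
argument.

The same method identifies the pro-$p$ Gelfand--Graev module with the antispherical wreath
module. The hypothesis $q\equiv 1\pmod{2n}$ of the original theorems is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{On metaplectic groups and their pro-$p$ Hecke algebras}

\subsubsection{Hecke algebras}
Let $F$ be a non-Archimedean local field whose residue field has $q$ elements and characteristic
$p$, and let $n$ divide $q-1$. Write $\mG$ for Savin's $n$-fold cover of $G=\GL_d(F)$ and
$J=I^{(1)}$ for the pro-$p$ Iwahori subgroup. The genuine, compactly supported, $J$-bi-invariant
functions on $\mG$ form a convolution algebra $\HH$.

For $n=1$, presentations of this algebra are due to Vign\'eras \cite{V05,V16}, see also Flicker
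\cite{F11}. Chlouveraki and S\'echerre \cite{ChS16} used the Bernstein presentation to recognize
it as the affine Yokonuma--Hecke algebra. For covering groups, Iwahori--Matsumoto and Bernstein
presentations were established by Gao--Gurevich--Karasiewicz \cite{GGK}.

\subsubsection{Gelfand--Graev modules}
Whittaker models of representations with $J$-fixed vectors are governed by the right $\HH$-module
$\WW$ of $J$-fixed vectors in the Gelfand--Graev representation. Its Iwahori-level analogue for a
split linear group is the antispherical module, by Chan--Savin \cite{CS18}; see \cite{Luo26} for
arbitrary reductive groups. It is shown in \cite{GGK} that $\WW$ is induced from the finite Hecke
algebra.

\subsection{On quantum wreath products and their modules}

\subsubsection{The identification theorem}
Lai--Nakano--Xiang \cite{LNX24} introduced quantum wreath products as deformations of
$B^{\otimes d}\rtimes\Sigma_d$, for an algebra $B$, given by braid, quadratic and wreath
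relations. The base algebra relevant to $\mG$ is
\[
\bbA=\CC\langle t,x^{\pm1}\rangle/(t^{q-1}-1,\ xt-\xi^2tx),
\]
where $\xi$ is a primitive $n$th root of unity. The following is the main theorem of Buciumas
and Lai \cite[Theorem 5.2.1]{BL26}, together with their basis theorem
\cite[Theorem 3.1.5]{BL26}.

\begin{mainthm}[Theorem \ref{thm:main}]\label{A}
The algebras $\QW$ and $\HH$ are isomorphic. Moreover, the standard elements $H_w$,
$w\in\Sigma_d$, form a basis of $\QW$ as a left and as a right $\Ad$-module.
\end{mainthm}

The proof in \cite{BL26} compares two structure theorems. The first is the basis theorem,
obtained by verifying the nine conditions of the criterion in \cite{LNX24}. The second is the
Bernstein presentation of \cite{GGK}, whose proof passes through the Iwahori--Matsumoto
presentation, the universal principal series and intertwining operators. Minets \cite{M26} has
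since simplified the proof of the first, by a change of generators in a localization followed by
an application of \cite{LNX24}.

\subsubsection{A proof by double cosets}
Our proof uses neither structure theorem. Its inputs are the Bruhat and Iwahori decompositions,
the splitting of the cover over $\GL_d(\cO)$, and the commutator formula on the torus. Let $[g]$
be the normalized genuine function on the double coset of $g$. A single product rule (Lemma
\ref{lem:product}) gives conditions under which $[g][h]=[gh]$, and the rest has three steps.
\begin{enumerate}[label=(\arabic*)]
\item The wreath relation comes from applying the rule twice to
$h=s_i\varpi^{\epsilon_1+\dots+\epsilon_i}$. This yields a homomorphism $\QW\to\HH$.
\item It is surjective, because $[gs_i]=[g][s_i]^{\pm1}$ for all monomial $g$.
\item It is injective, because after multiplication by a very dominant monomial, finitely many
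elements of the obvious spanning set become multiples of distinct double cosets. This also proves
the basis theorem.
\end{enumerate}
No affine length function, Bruhat order or localization is needed.

The technique is classical in the linear case. Extending $\lambda\mapsto[\varpi^\lambda]$ from
the dominant cone is Bernstein's construction. The identity in (1) and the shift in (3) are
adapted from Lusztig \cite[\S\S2--3]{L89}, the element $\pi$ used for (2) goes back to
Iwahori--Matsumoto \cite{IM65}, and products of dominant double cosets are computed from the
Iwahori decomposition in \cite{HKP10,P05}. That uniqueness of pro-$p$ splittings simplifies the
metaplectic theory is observed in \cite[\S2.5]{GGK}. Our contribution is to show that these
devices alone prove Theorem \ref{A}.

\subsubsection{The local Shimura correspondence}
Let $\mathcal{H}^{(1)}$ be the pro-$p$ Iwahori--Hecke algebra of $G$ itself.

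\begin{maincor}[Corollary \ref{cor:shimura}]
We have $\HH\cong\mathcal{H}^{(1)}$ if and only if $n\leq2$.
\end{maincor}

In \cite[\S1.2.3]{BL26} the two algebras are said to be non-isomorphic for all $n\geq2$. The case
$n=2$ has to be excluded, since then $\xi^2=1$.

\subsubsection{The antispherical module}
Our method also proves the second identification theorem of Buciumas and Lai
\cite[Theorem 5.3.2 and Corollary 5.3.3]{BL26}, without the description of $\WW$ in \cite{GGK}
and without the Jacquet modules used in \cite{CS18,Luo26}.

\begin{mainthm}[Theorem \ref{thm:GG}]\label{C}
Under the isomorphism of Theorem \ref{A}, we have $\WW\cong\bbV(1)\wr\sgn$. Hence
$\End_{\HH}(\WW)$ is the wreath Schur algebra $\mathbb{S}(1,d)$.
\end{mainthm}

Both theorems are proved for every $n\mid q-1$, whereas \cite{BL26} assumes $2n\mid q-1$. Other
covers of $G$ are discussed in Remark \ref{rmk:covers}. We do not treat the bases of the algebras
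$\mathbb{S}(N,d)$ or the descent to the Iwahori level, which are also studied in \cite{BL26}.

\section{Quantum wreath products of skew polynomial type}

\subsection{Generators and relations}
Put $m=q-1$ and $\bbF=\CC[t]/(t^m-1)$, so that $\bbA=\bbF\rtimes_n\CC[x^{\pm1}]$ with
$xt=\xi^2tx$. A subscript $i$ places an element of $\bbA$ in the $i$th factor of $\Ad$. It places
an element or endomorphism of $\bbA\otimes\bbA$ in the factors $i,i+1$. We write
$x^\lambda=\prod_jx_j^{\lambda_j}$ for $\lambda\in\ZZ^d$ and $t^\nu=\prod_jt_j^{\nu_j}$ for
$\nu\in(\ZZ/m)^d$.

Let $\sigma$ be the flip of $\bbA\otimes\bbA$. Fix $k\in\{0,m/2\}\cap\ZZ$; our results hold for
either choice. Set
\[
S=\sum\nolimits_{j=1}^m t^j\otimes t^{-j},\qquad R=q\,(t^k\otimes t^k).
\]
Then $t_1S=t_2S$ and $x_1x_2S=Sx_1x_2$. Hence there is a unique linear map
$\rho\in\End(\bbA\otimes\bbA)$ with
\[
\rho(ab)=\sigma(a)\rho(b)+\rho(a)b,\qquad
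\rho(\bbF\otimes\bbF)=0,\qquad \rho(x_1x_2)=0,\qquad \rho(x_1)=Sx_1.
\]
Indeed, the two identities for $S$ show that
$b\mapsto\left(\begin{smallmatrix}\sigma(b)&\rho(b)\\0&b\end{smallmatrix}\right)$ respects the
relations among the generators $t_1,t_2,x_1^{\pm1},(x_1x_2)^{\pm1}$. This is the map $\rho$ of
\cite[\S3.1]{BL26}.

\begin{defn}
The algebra $\QW$ is generated by $\Ad$ and $H_1,\dots,H_{d-1}$, subject to the type A braid
relations for the $H_i$ and to
\begin{align}
&\textup{(quadratic relations)}&& H_i^2=S_iH_i+R_i,\label{eq:quad}\\
&\textup{(wreath relations)}&& H_ib=\sigma_i(b)H_i+\rho_i(b)\qquad(b\in\Ad).\label{eq:wreath}
\end{align}
\end{defn}

As usual, $H_w$ is the product of the $H_i$ along a reduced word for $w\in\Sigma_d$. Each $H_i$
commutes with $S_i$ and $R_i$, so it is invertible by \eqref{eq:quad}.

\begin{lem}\label{lem:span}
\begin{enua}
\item The wreath relations are equivalent to their special cases
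\begin{equation}\label{eq:short}
H_if=\sigma_i(f)H_i\ \ (f\in\Fd),\qquad
H_ix^\lambda=x^\lambda H_i\ \ (\lambda_i=\lambda_{i+1}),\qquad
H_ix_i=x_{i+1}H_i+S_ix_i.
\end{equation}
\item We have $\QW=\sum_w\Ad H_w$, and
$H_wb\in w(b)H_w+\sum_{\ell(w')<\ell(w)}\Ad H_{w'}$ for $b\in\Ad$.
\end{enua}
\end{lem}

\begin{proof}
By the Leibniz rule, the elements $b$ satisfying \eqref{eq:wreath} form a subalgebra closed under
taking inverses. This gives (a). For (b), the element $H_iH_w$ is either $H_{s_iw}$ or
$S_iH_w+R_iH_{s_iw}$. So by \eqref{eq:wreath} the sum is a left ideal containing $1$, and the last
claim follows by induction on $\ell(w)$.
\end{proof}

\subsection{The antispherical wreath module}\label{sub:asph}
We view $\Fd$ as the algebra of functions of a tuple $\chi=(\chi_1,\dots,\chi_d)$ of complex
$m$th roots of unity, with $t_j(\chi)=\chi_j$. In $\bbF\otimes\bbF$, the idempotent $e=S/m$ is
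the indicator function of the diagonal $\chi_1=\chi_2$. Put $\gamma=e-\sqrt q\,t_1^k(1-e)$. Then
\begin{equation}\label{eq:gamma}
\gamma=1\ \text{ on the diagonal},\qquad \gamma\,\sigma(\gamma)=R\ \text{ off the diagonal}.
\end{equation}
The right $\QW$-module $\bbV(1)^{\otimes d}\cong\bbV(1)\wr\sgn$ of \cite[\S\S3.2--3.3]{BL26} is
free of rank one over $\Ad$, on a generator $v^+$ such that
\begin{equation}\label{eq:asph}
v^+H_i=-v^+\gamma_i\qquad(1\leq i<d).
\end{equation}
These properties determine the module, since $bH_i=H_i\sigma_i(b)-\rho_i\sigma_i(b)$. Its
existence will be reproved along with Theorem \ref{C}. By definition, $\mathbb{S}(1,d)$ is its
endomorphism algebra.

\section{Double cosets in the metaplectic group}

\subsection{Preliminaries}
Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Let $K=\GL_d(\cO)$, and let
$J\subset K$ consist of the matrices that are upper unitriangular modulo $\varpi$. Denote by
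$T,U,U^-,N$ the groups of diagonal, upper unitriangular, lower unitriangular and monomial
matrices. Put $J^+=J\cap U$, $J^0=J\cap T$ and $J^-=J\cap U^-$. We use the standard decompositions
\begin{equation}\label{eq:bruhat}
J=J^+J^0J^-=J^-J^0J^+,\qquad
G=\bigsqcup\nolimits_{g\in N/J^0}JgJ=\bigsqcup\nolimits_{g\in N/J^0}U^-gJ.
\end{equation}
See \cite{IM65,HKP10} for the Iwahori subgroup $I$. The versions for $J$ follow from these, as
$I=(T\cap K)J$ and every pro-$p$ subgroup of $I$ lies in $J$.

Identify $\Sigma_d$ with the permutation matrices. Put $u_i(a)=1+aE_{i,i+1}$ and $J_i=u_i(\cO)$.
The $(i,i+1)$ entry modulo $\varpi$ is a homomorphism $J\to\cO/\varpi\cO$. Its kernel $J_i'$ is
normalized by $s_i$, and $J=J_iJ_i'=J_i'J_i$.

Savin's cover $1\to\mu_n\to\mG\to G\to1$ is the Brylinski--Deligne cover attached to the form
$\mathsf{B}(\epsilon_i,\epsilon_j)=2\delta_{ij}$ on the cocharacters of $T$. We need two facts
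about it; see \cite{BD01} and \cite[\S\S2.3, 2.5]{GGK}.
\begin{enumerate}[label=(\textsf{M}\arabic*)]
\item The cover splits over $K$ and over $U^-$. We fix splittings and regard $K$ and $U^-$ as
subgroups of $\mG$.
\item For $a,a'\in F^\times$, the commutator of lifts of $\epsilon_i(a)$ and $\epsilon_j(a')$ is
$(a,a')_n^{\mathsf{B}(\epsilon_i,\epsilon_j)}$, where $(\,,)_n$ is the Hilbert symbol.
\end{enumerate}
Since $p\nmid n$, a pro-$p$ group has no nontrivial homomorphism to $\mu_n$. So the splittings in
(\textsf{M}1) and all their conjugates agree on any pro-$p$ subgroup of $G$ on which they are
defined. In particular, \emph{if a conjugate of an element of $J$ or $U^-$ lies over $J$, then it
lies in $J$}. This allows us to check all the inclusions below on matrices.

Fix an embedding $\iota:\mu_n\to\CC^\times$. The map $(\varpi,\cdot\,)_n$ sends the $m$th roots of
unity in $F$ onto $\mu_n$. We can therefore choose a primitive $m$th root of unity $\tau\in\cO$
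with $\iota((\varpi,\tau)_n)^{-1}=\xi$. Put $\tau_j=\epsilon_j(\tau)\in K$ and
$\tau^\nu=\prod_j\tau_j^{\nu_j}$.

Fix a lift $\varpi_1$ of $\epsilon_1(\varpi)$. Its commutator with lifts of $\diag(1,g)$ defines a
character of $g\in\GL_{d-1}(F)$. This character factors through the determinant, so it is trivial
by (\textsf{M}2). Thus $\varpi_j=w\varpi_1w^{-1}$ is independent of the choice of $w\in\Sigma_d$
with $w(1)=j$, and the $\varpi_j$ commute. With $\varpi^\lambda=\prod_j\varpi_j^{\lambda_j}$ we
have
\begin{equation}\label{eq:torus}
\varpi^\lambda\varpi^{\lambda'}=\varpi^{\lambda+\lambda'},\qquad
w\varpi^\lambda w^{-1}=\varpi^{w\lambda},\qquad
\varpi^\lambda\tau_j=(\varpi,\tau)_n^{2\lambda_j}\,\tau_j\varpi^\lambda .
\end{equation}
The elements $\varpi^\lambda\tau^\nu w$ lie over a system of representatives of $N/J^0$. We write
$\mN$ for the preimage of $N$ in $\mG$.

\subsection{The product rule}
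The algebra $\HH$ consists of the compactly supported functions $\phi$ on $\mG$ with
$\phi(\zeta ygy')=\iota(\zeta)\phi(g)$ for $\zeta\in\mu_n$ and $y,y'\in J$. The product is
convolution over $G$, with $J$ of volume $1$. For $g\in\mG$, let $\delta_g$ be the function
supported on $\mu_ngJ$ with $\delta_g(\zeta gy)=\iota(\zeta)$, and put
\[
[g]=\int_J\delta_{yg}\,dy\ \in\HH .
\]
Then $[1]$ is the unit, $[g]$ depends only on $JgJ$, and $[\zeta g]=\iota(\zeta)^{-1}[g]$. The
function $[g]$ is supported on $\mu_nJgJ$, and its value at $g$ is the volume of
$J\cap gJg^{-1}$, which is nonzero. By \eqref{eq:bruhat},
\begin{equation}\label{eq:basis}
\text{the elements $[\varpi^\lambda\tau^\nu w]$ form a basis of $\HH$.}
\end{equation}
Left convolution by $\delta_g$ acts on $\HH$ as left translation by $g$. Hence
\begin{equation}\label{eq:conv}
\delta_g*[h]=\int_J\delta_{gyh}\,dy,\qquad\text{and so}\qquad [g][h]=\int_J[gyh]\,dy .
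\end{equation}

\begin{lem}\label{lem:product}
Let $g,h\in\mN$. Then $[g][h]=[gh]$ in each of the following cases:
\begin{enua}
\item $g$ or $h$ normalizes $J$;
\item $gJ^{\pm}g^{-1}\subseteq J$ and $h^{-1}J^{\mp}h\subseteq J$, for one choice of the sign;
\item $h=s_i$ and $gJ_ig^{-1}\subseteq J$, or else $g=s_i$ and $h^{-1}J_ih\subseteq J$.
\end{enua}
\end{lem}

\begin{proof}
In each case, any $y\in J$ factors as $y'y''$ with $gy'g^{-1}\in J$ and $h^{-1}y''h\in J$. For (b)
use $J=J^\pm J^0J^\mp$ and the fact that $\mN$ normalizes $J^0$. For (c) use
$J=J_iJ_i'=J_i'J_i$. So the integrand in \eqref{eq:conv} is constantly $[gh]$.
\end{proof}

By (a) and \eqref{eq:basis}, the map $t_j\mapsto[\tau_j]$ embeds $\Fd$ in $\HH$, and we treat it
as an inclusion. Let $z=t^{m/2}$ if $q$ is odd and $z=1$ if $q$ is even, so that
$z_j=[\epsilon_j(-1)]$. Note that $z^2=1$ and that $z$ is central in $\bbA$, because $\xi^m=1$.
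Put $T_i=q[s_i]$.

\begin{lem}\label{lem:finite}
\begin{enua}
\item For $w\in\Sigma_d$, the element $[w]$ is the product of the $[s_i]$ along any reduced word
for $w$. In particular the $T_i$ satisfy the braid relations.
\item We have $T_if=\sigma_i(f)T_i$ for $f\in\Fd$, and $T_i^2=q+z_iS_iT_i$. In particular $T_i$ is
invertible, with $qT_i^{-1}=T_i-z_iS_i$.
\end{enua}
\end{lem}

\begin{proof}
If $\ell(ws_i)>\ell(w)$, then $wJ_iw^{-1}\subseteq J^+$, so (a) follows from Lemma
\ref{lem:product}(c). The first formula in (b) follows from Lemma \ref{lem:product}(a). Since
$J=\bigsqcup_au_i(a)J_i'$, where $a$ runs over $0,\tau,\dots,\tau^m$, formula \eqref{eq:conv}
gives $T_i^2=q\sum_a[s_iu_i(a)s_i]$. The term $a=0$ contributes $q$. For $a\neq0$, we have in rows
and columns $i,i+1$
\[
s_iu_i(a)s_i=\mat{1&0\\a&1}=u_i(a^{-1})\mat{-a^{-1}&0\\0&a}s_i\,u_i(a^{-1}).
\]
So the term $a=\tau^j$ contributes $z_it_i^{-j}t_{i+1}^jT_i$, and these sum to $z_iS_iT_i$.
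\end{proof}

\begin{lem}\label{lem:generate}
Let $g\in\mN$.
\begin{enua}
\item For each $i$, at least one of $g$ and $gs_i$ conjugates $J_i$ into $J$.
\item The element $[g]$ is invertible. It lies in the group generated by $\CC^\times$, the $t_j$,
the $T_i$ and $[\varpi_1]$.
\end{enua}
\end{lem}

\begin{proof}
(a) The two conjugates of $u_i(a)$ have the form $1+a\beta E_{jl}$ and $1+a\beta^{-1}E_{lj}$, with
$\beta\in F^\times$ independent of $a$. By symmetry we may assume $j<l$. Now either $\beta\in\cO$
or $\beta^{-1}\in\varpi\cO$.

(b) Let $c\in\Sigma_d$ be the cycle $j\mapsto j-1$, and let $\pi=c\varpi_1$. This element lies
over $\left(\begin{smallmatrix}0&1_{d-1}\\ \varpi&0\end{smallmatrix}\right)$, so it normalizes
$J$. By Lemma \ref{lem:product}(a), $[\pi]$ is invertible and $[gh]=[g][h]$ for
$h\in\{\pi^{\pm1}\}\cup\mu_n(T\cap K)$. By part (a) and Lemma \ref{lem:product}(c), we also have
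$[gs_i]=[g][s_i]^{\pm1}$. These elements $h$ and the $s_i$ generate $\mN$. So every $[g]$ lies in
the group generated by $\CC^\times$, the $t_j$, the $T_i$ and $[\pi]$. Finally, $[\pi]$ can be
replaced by $[\varpi_1]=[c^{-1}][\pi]$.
\end{proof}

\subsection{The Bernstein elements}
Call $\lambda\in\ZZ^d$ dominant if $\lambda_1\geq\dots\geq\lambda_d$. In that case
$\varpi^\lambda J^+\varpi^{-\lambda}\subseteq J$ and
$\varpi^{-\lambda}J^-\varpi^\lambda\subseteq J$. By Lemmas \ref{lem:product}(b) and
\ref{lem:generate}(b), the map $\lambda\mapsto[\varpi^\lambda]$ is a homomorphism from the monoid
of dominant weights to the units of $\HH$. It extends uniquely to a homomorphism
$\lambda\mapsto Y_\lambda$ on $\ZZ^d$.

\begin{prop}\label{prop:Y}
The following hold in $\HH$:
\begin{enua}
\item $Y_\lambda t^\nu[w]=[\varpi^\lambda\tau^\nu w]$ for $\lambda$ dominant and $w\in\Sigma_d$;
\item $Y_\lambda t_j=\xi^{2\lambda_j}t_jY_\lambda$;
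\item $T_iY_\lambda=Y_\lambda T_i$ if $\lambda_i=\lambda_{i+1}$;
\item $T_iY_{\epsilon_{i+1}}T_i=q^2Y_{\epsilon_i}$.
\end{enua}
\end{prop}

\begin{proof}
Part (a) follows from Lemma \ref{lem:product}(a),(b), because $J^-\equiv1\pmod\varpi$ implies
$w^{-1}J^-w\subseteq J$. It suffices to prove (b) for dominant $\lambda$, where it follows from
Lemma \ref{lem:product}(a) and \eqref{eq:torus}.

Put $\omega_j=\epsilon_1+\dots+\epsilon_j$ and $\omega_0=0$. It suffices to prove (c) for
$\lambda=\omega_j$ with $j\neq i$. Then $\varpi^\lambda$ commutes with $s_i$ and normalizes $J_i$,
so both sides equal $q[s_i\varpi^\lambda]$ by Lemma \ref{lem:product}(c).

For (d), let $\omega=\omega_i$ and $h=s_i\varpi^\omega$. Conjugation by $\varpi^\omega$ multiplies
the upper right $i\times(d-i)$ block of a matrix by $\varpi$, divides the lower left block by
$\varpi$, and fixes the remaining entries. Therefore
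\[
h^{-1}J_ih\subseteq J^-,\qquad
hJ^+h^{-1}\subseteq s_iJ_i's_i\subseteq J,\qquad
h^{-1}J^-h\subseteq\varpi^{-\omega}\bigl(1+\varpi\,\mathrm{Mat}_d(\cO)\bigr)\varpi^{\omega}
\subseteq J .
\]
By Lemma \ref{lem:product}, the first inclusion gives $[s_i][h]=Y_\omega$, and the other two give
$[h]^2=[h^2]$. Now $h^2=\varpi^{s_i\omega+\omega}$, and
$s_i\omega+\omega=\omega_{i-1}+\omega_{i+1}$ is dominant. Thus
\[
[s_i]^{-1}Y_\omega[s_i]^{-1}Y_\omega=Y_{s_i\omega}Y_\omega,
\qquad\text{that is,}\qquad Y_\omega=[s_i]Y_{s_i\omega}[s_i].
\]
Cancelling $Y_{\omega_{i-1}}$, which commutes with $[s_i]$ by (c), we obtain (d).
\end{proof}

\section{The isomorphism theorems}

\subsection{The Hecke algebra}
The quadratic relation in Lemma \ref{lem:finite} differs from \eqref{eq:quad} by signs. To remove
them, define $\eta\in\bbF\otimes\bbF$ by
\[
\eta=\tfrac12(1+z_1+z_2-z_1z_2)\ \text{ if }k=0,\qquad \eta=z_2\ \text{ if }k=m/2 .
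\]
As a function, the first element is $-1$ where $z_1=z_2=-1$ and $1$ elsewhere. In both cases
$\eta$ is a central unit of $\bbA\otimes\bbA$, and
\begin{equation}\label{eq:eta}
q\,\eta\,\sigma(\eta)=R,\qquad z_1\eta S=z_1\sigma(\eta)S=S .
\end{equation}

\begin{thm}\label{thm:main}
There is an algebra isomorphism
\[
\Psi:\QW\to\HH,\qquad t_j\mapsto[\tau_j],\quad x_j\mapsto q^{-j}Y_{\epsilon_j},\quad
H_i\mapsto\eta_iT_i .
\]
Each of the families $\{x^\lambda t^\nu H_w\}$ and $\{H_wx^\lambda t^\nu\}$ is a basis of $\QW$.
\end{thm}

\begin{proof}
\textit{Step 1: The relations.}
By Proposition \ref{prop:Y}(b), $\Psi$ is well defined on $\Ad$. Write $X_j=\Psi(x_j)$, and let
$\eta_{j,l}$ denote $\eta$ placed in the factors $j,l$. When all the $\eta$'s are moved to the
left, each side of the braid relation for $\eta_iT_i$ and $\eta_{i+1}T_{i+1}$ acquires the same
factor $\eta_{i,i+1}\eta_{i,i+2}\eta_{i+1,i+2}$. So this relation follows from Lemma
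\ref{lem:finite}, as does the commutation of distant generators. By \eqref{eq:eta},
\[
(\eta_iT_i)^2=\eta_i\,\sigma(\eta)_i\,(q+z_iS_iT_i)=R_i+S_i\,\eta_iT_i .
\]
The first two relations in \eqref{eq:short} follow from Lemma \ref{lem:finite}(b), Proposition
\ref{prop:Y}(c) and the centrality of $\eta$. Proposition \ref{prop:Y}(d) says that
$T_iX_{i+1}T_i=qX_i$, whence
\[
X_{i+1}T_i=qT_i^{-1}X_i=T_iX_i-z_iS_iX_i .
\]
Multiplying on the left by $\eta_i$ gives the third. So $\Psi$ is a homomorphism, by Lemma
\ref{lem:span}(a).

\textit{Step 2: Surjectivity.}
The elements $t_j$, $T_i$ and $[\varpi_1]$ are images of units. By Lemma \ref{lem:generate}(b),
the image of $\Psi$ contains the basis \eqref{eq:basis}.

\textit{Step 3: Injectivity.}
By Lemma \ref{lem:span}(b), any element of $\QW$ is a finite sum
$\sum x^\lambda f_{\lambda,w}H_w$ with $f_{\lambda,w}\in\Fd$. Suppose that $\Psi$ kills such a
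sum. Multiplying on the left by a suitable $x^{\lambda'}$, we may assume that every $\lambda$
occurring is dominant. By Lemma \ref{lem:finite}, $\Psi(H_w)=f'_w[w]$ for a unit $f'_w\in\Fd$.
Hence
\[
\sum\nolimits_{\lambda,w}q^{-\sum_jj\lambda_j}\,Y_\lambda\,f_{\lambda,w}f'_w\,[w]=0 .
\]
The elements $Y_\lambda t^\nu[w]$ with $\lambda$ dominant are linearly independent, by Proposition
\ref{prop:Y}(a) and \eqref{eq:basis}. So all $f_{\lambda,w}$ vanish. This shows both that $\Psi$
is injective and that the first family is a basis. The second is then a basis by the triangularity
in Lemma \ref{lem:span}(b).
\end{proof}

\begin{rmk}
For $k=m/2$, the element $\Psi(H_i)$ is the generator $\mathcal{T}_{\alpha_i}$ of \cite{GGK,BL26},
attached to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In \cite{BL26}, the
parameter $k=0$ is reached by passing to a representative of $s_i$ with square $1$. Lemma
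\ref{lem:finite}(b) shows that, for the permutation matrix, this also multiplies $S_i$ by $z_i$.
The factor $\eta$ corrects for that sign.
\end{rmk}

\begin{cor}\label{cor:shimura}
We have $\HH\cong\mathcal{H}^{(1)}$ if and only if $n\leq2$.
\end{cor}

\begin{proof}
If $n\leq2$, then $\xi^2=1$, and Theorem \ref{thm:main} gives the two algebras the same
presentation. If $n\geq3$, the relation $x_1t_1=\xi^2t_1x_1$ between units shows that $\HH$ has no
one-dimensional module. But $\phi\mapsto\int_G\phi$ is a character of $\mathcal{H}^{(1)}$.
\end{proof}

\subsection{The Gelfand--Graev module}
From now on we identify $\QW$ with $\HH$ through $\Psi$. Let $\psi$ be a non-degenerate character
of $U^-$ of conductor $\varpi\cO$. The space $\WW=(\ind_{\mu_nU^-}^{\mG}\iota\otimes\psi)^J$
consists of the functions $\phi$ with $\phi(\zeta ugy)=\iota(\zeta)\psi(u)\phi(g)$ for
$\zeta\in\mu_n$, $u\in U^-$, $y\in J$, and with compact support modulo $U^-$. It is a right
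$\HH$-module under convolution. Conjugating $\psi$ by $T\cap K$ does not change the isomorphism
class of this module. So we may assume that $\psi(u)=\psi_0(\sum_iu_{i+1,i})$, with $\psi_0$
trivial on $\varpi\cO$ and nontrivial on $\cO$.

For $g\in\mG$, put $\wh g=\int_{U^-}\psi(u)\,\delta_{ug}\,du\in\WW$. By \eqref{eq:conv},
\begin{equation}\label{eq:whit}
\wh{ugy}=\psi(u)^{-1}\wh g\quad(u\in U^-,\ y\in J),\qquad \wh g[h]=\int_J\wh{gyh}\,dy .
\end{equation}
The function $\wh g$ is supported on $\mu_nU^-gJ$, and its value at $g$ is the integral of $\psi$
over $U^-\cap gJg^{-1}$. So $\wh g\neq0$ exactly when $\psi$ is trivial on this group, and
otherwise every element of $\WW$ vanishes at $g$. By \eqref{eq:bruhat}, the nonzero elements
$\wh{\varpi^\lambda\tau^\nu w}$ form a basis of $\WW$.

\begin{thm}\label{thm:GG}
The module $\WW$ is free of rank one over $\Ad$, on a generator $v^+$ satisfying \eqref{eq:asph}.
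Thus $\WW\cong\bbV(1)\wr\sgn$ and $\End_{\HH}(\WW)\cong\mathbb{S}(1,d)$.
\end{thm}

\begin{proof}
\textit{Step 1: The vector $\wh1$ generates $\WW$ over $\HH$.}
Let $g\in\mN$ with $\wh g\neq0$. Since $\psi$ is nontrivial on $s_iJ_is_i\subset U^-$, the element
$g^{-1}s_i$ cannot conjugate $J_i$ into $J$. By Lemma \ref{lem:generate}(a), $g^{-1}$ does. The
groups $J_i$ generate $J^+$, so $g^{-1}J^+g\subseteq J$. As $J=J^-J^0J^+$ and $\psi$ is trivial on
$J^-$, the integrand in \eqref{eq:whit} for $\wh1[g]$ is constant. We have shown that
\begin{equation}\label{eq:cyclic}
\wh g\neq0\quad\Longrightarrow\quad g^{-1}J^+g\subseteq J\ \text{ and }\ \wh1[g]=\wh g .
\end{equation}
In particular the $\wh1t^\nu=\wh{\tau^\nu}$ are linearly independent.

\textit{Step 2: It generates $\WW$ over $\Ad$.}
As in Lemma \ref{lem:finite}, we have $\wh1T_i=\sum_a\wh{u_i(a)s_i}$. The term $a=0$ vanishes,
because $\psi$ is nontrivial on $s_iJ_is_i$. For $a\neq0$,
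\[
u_i(a)s_i=\mat{1&0\\a^{-1}&1}\mat{a&0\\0&-a^{-1}}u_i(a^{-1}).
\]
Since $H_i=T_i\,\sigma(\eta)_i$, it follows that
\begin{equation}\label{eq:gauss}
\wh1H_i=\wh1\bg_i,\qquad\text{where}\qquad
\bg=\sigma(\eta)\,z_2\sum\nolimits_{j=1}^m\psi_0(-\tau^{-j})\,t^j\otimes t^{-j}.
\end{equation}
As $\HH=\sum_wH_w\Ad$, Step 1 now gives $\WW=\wh1\Ad$.

On the diagonal, \eqref{eq:eta} gives $\bg=\sum_j\psi_0(-\tau^{-j})=-1$. Applying
\eqref{eq:quad} to $\wh1$ gives $\bg\,\sigma(\bg)=S\bg+R$, so $\bg\,\sigma(\bg)=R$ off the
diagonal. In particular $\bg$ is a unit. Since $\wh1fH_i=\wh1\bg_i\sigma_i(f)$, each $H_i$
permutes the set $\wh1(\Fd)^\times$.

\textit{Step 3: Freeness.}
Let $w_0\in\Sigma_d$ be the longest element and put $v=\wh1[w_0]^{-1}$. By Step 2,
$v\in\wh1(\Fd)^\times$, so $v$ also generates $\WW$ over $\Ad$. Take
$g=w_0\varpi^\lambda\tau^\nu$ with $\lambda_1>\dots>\lambda_d$. Then
$U^-\cap gJg^{-1}=gJ^+g^{-1}\subseteq J^-$, so $\wh g\neq0$. By \eqref{eq:cyclic} and the
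inclusion $w_0J^-w_0\subseteq J$, Lemma \ref{lem:product}(b) gives
$[w_0][g]=[\varpi^\lambda\tau^\nu]$. Therefore
\[
v\,Y_\lambda t^\nu=\wh1[g]=\wh{w_0\varpi^\lambda\tau^\nu},
\]
and these vectors are linearly independent. For any $b\in\Ad$, a suitable $bx^{\lambda'}$ involves
only strictly dominant powers of $x$. So $vb=0$ forces $b=0$. Hence every element of
$\wh1(\Fd)^\times$ is a free generator.

\textit{Step 4: Removing the Gauss sums.}
Let $r=-\bg\gamma^{-1}$. By Step 2 and \eqref{eq:gamma}, we have $r\,\sigma(r)=1$, and $r=1$ on
the diagonal. Fix a total order on the complex $m$th roots of unity, and define a unit
$f\in\Fd$ by
\[
f(\chi)=\prod_{j<l,\ \chi_j>\chi_l}r(\chi_j,\chi_l).
\]
Exchanging $\chi_i$ and $\chi_{i+1}$ changes only the contribution of the pair $(i,i+1)$, so
$f=r_i\,\sigma_i(f)$. Hence $v^+=\wh1f$ is a free generator, and
\[
v^+H_i=\wh1\,\bg_i\,\sigma_i(f)=-\wh1\,\gamma_i\,r_i\,\sigma_i(f)=-v^+\gamma_i.\qedhere
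\]
\end{proof}

\begin{rmk}
The rescaling in Step 4 follows the idea of \cite[\S5.3.1]{BL26}. We take the product over all
inversions of $\chi$, and not only the adjacent ones; this matters when $d\geq3$.
\end{rmk}

\begin{rmk}\label{rmk:covers}
Consider the cover with $\mathsf{B}(\epsilon_i,\epsilon_i)=2\mathbf{p}$ and
$\mathsf{B}(\epsilon_i,\epsilon_j)=\mathbf{q}$ for $i\neq j$. Suppose that
$(\varpi,-1)_n^{\mathbf{q}}=1$, which holds if $n\mid\mathbf{q}$ or $2n\mid q-1$. The proofs of
Theorems \ref{thm:main} and \ref{thm:GG} use the form $\mathsf{B}$ only through \eqref{eq:torus}
and the centrality of the $z_j$. The commutator of $\varpi_1$ with $\diag(1,g)$ is now
$(\varpi,\det g)_n^{\mathbf{q}}$, which is trivial when $\det g\in\{\pm1,\varpi\}$. So the first
two formulas of \eqref{eq:torus} persist, and the $z_j$ remain central. Both theorems therefore
hold with the relations between the $x_i$ and $t_j$ replaced by
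\[
x_it_j=\xi^{\mathsf{B}(\epsilon_i,\epsilon_j)}t_jx_i,
\]
and with the wreath relations taken in the form \eqref{eq:short}. If $n\mid\mathbf{q}$, this only
replaces $\xi^2$ by $\xi^{2\mathbf{p}}$ in $\bbA$. Otherwise the base algebra is a twisted tensor
power, as happens for general Kazhdan--Patterson covers.
\end{rmk}

\end{document}
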